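\documentclass[12pt,oneside,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Optimal Asynchronous Simulation by Monotone Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Boolean network is a map $f\colon\{0,1\}^n\to\{0,1\}^n$. In its asynchronous dynamics one coordinate at a time is replaced by the value prescribed by $f$. Melliti, Regnault, Richard and Sen\'e showed that networks without negative loops can be simulated by monotone networks with $2n$ components. They asked whether negative loops can be allowed and whether $n+2\log_2n$ components suffice. We answer both questions positively and show that, when distances may be multiplied by a common factor, the optimal number is $n+\frac12\log_2n+O(\log\log n)$. We also determine the maximal diameter of monotone asynchronous dynamics up to a constant factor. It is of order $2^n$, whereas the previous lower bound was of order $2^{n/2}$. Finally, we use snakes to answer their third question: a huge diameter forces neither long cycles nor disjoint cycles in the interaction graph.
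\end{abstract}

\section{Introduction}
Boolean networks have served as models of gene regulation since the work of Kauffman~\cite{Kauffman} and Thomas~\cite{Thomas}. A network with $n$ components is a map $f$ from the hypercube $\{0,1\}^n$ to itself. Under the asynchronous dynamics one repeatedly picks a component $i$ and replaces $x_i$ by $f_i(x)$. The network is monotone if $x\le y$ implies $f(x)\le f(y)$, that is, if no component ever inhibits another.

It is natural to ask how much monotonicity restricts the dynamics. For differential equations Smale~\cite{Smale} showed that a single additional dimension makes room for arbitrary behaviour. For discrete systems with all components updated simultaneously the problem was studied by Enciso and Just~\cite{EJ}. In that setting one may copy the state space onto an antichain in any way one likes. The asynchronous setting is more rigid, since trajectories have to follow the edges of the hypercube.

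Some asynchronous networks are known to have short routes to equilibrium. Robert~\cite{Robert} proved that, if the interaction graph is acyclic, a fixed point can be reached from any configuration in at most $n$ updates. Melliti, Regnault, Richard and Sen\'e~\cite{MRRS13} obtained the same conclusion for monotone networks. However, a prescribed configuration may be exponentially far away, as Domshlak~\cite{Domshlak} showed in the acyclic case.

The monotone case was treated in~\cite{MRRS}. Using the map $x\mapsto(x,\bar x)$, the authors simulate every network without negative loops by a monotone one with $2n$ components, preserving fixed points and doubling the lengths of walks. They deduce that a monotone network can have diameter at least $2^{n/2}$, and they raise three questions. Can networks with negative loops be simulated as well? Can $2n$ be lowered to $n+2\log_2n$, as Knuth's balanced codes~\cite{Knuth} suggest? Must the interaction graph of a monotone network of large diameter contain long cycles or many disjoint ones?

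We answer all three. Every network is simulated by a monotone one with $n+\log_2n+O(1)$ components, lengths being multiplied by an absolute constant. If this factor is allowed to depend on $n$, the number of additional components drops to $(\frac12+o(1))\log_2n$, and this is best possible. Sperner's theorem might lead one to expect that the diameter of a monotone network is $O(2^n/\sqrt n)$. We prove that it can in fact be a constant fraction of $2^n$. Moreover, diameter $2^n/n^4$ is attained by a network whose interaction graph has no two disjoint cycles and no cycle longer than $3$.

The simulation results do not use balanced codes. We instead attach to the data a small control unit, which alone is confined to two layers of its hypercube and which stops whenever the data make an illegitimate move. The last result rests on snakes, that is, long induced paths in the hypercube~\cite{Kautz}. These have previously been used to slow down other processes~\cite{EG,Hartarsky}.

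\section{Notation}
We gather here the definitions and the known results that the proofs require.

\paragraph{Hypercubes}
We identify points of $\{0,1\}^n$ with subsets of $\{1,\dots,n\}$, ordered by inclusion. We write $\|x\|=\sum_ix_i$ for the \emph{weight} and $e_i$ for the $i$-th unit vector. Given a set $A$ of points, $\up A$ and $\dn A$ consist of the points lying respectively above and below some point of $A$. We call $A$ \emph{convex} if $A=\up A\cap\dn A$.

An \emph{arc} is a directed edge of the hypercube. It is \emph{upward} if it raises a coordinate and \emph{downward} otherwise. An upward arc $y\to y+e_i$ is \emph{forced} by the arc $x\to x+e_i$ if $y\ge x$. A downward arc $y\to y-e_i$ is \emph{forced} by $x\to x-e_i$ if $y\le x$.

A \emph{word} is a sequence of letters from $\{0,1,\square\}$, where $\square$ is a blank. We code the three letters by $100$, $010$ and $001$, so that words of length $q$ become points of weight $q$ in $\{0,1\}^{3q}$. If two words $c,c'$ differ in one letter, the corresponding \emph{letter change} is the walk $c\to c\vee c'\to c'$. This is a three-letter version of the coding in~\cite{MRRS}.
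\begin{rem}\label{rem:words}
The only words below $c\vee c'$ are $c$ and $c'$.
\end{rem}

\paragraph{Networks}
The \emph{asynchronous graph} $\Gamma(f)$ of a network $f$ contains the arc that leaves $x$ in direction $i$ whenever $f_i(x)\ne x_i$. Its \emph{diameter} is the largest finite distance between two points. Negative loops of $f$ correspond to $2$-cycles of $\Gamma(f)$, and we allow them throughout. The \emph{interaction graph} has an arc from $j$ to $i$ whenever $f_i$ depends on $x_j$.
\begin{defn}
An injection $\iota$ from the vertices of a digraph $\Delta$ to those of a digraph $\Delta'$ is an \emph{embedding with stretch $L$} if, for all $x,y$, the lengths of the walks from $\iota(x)$ to $\iota(y)$ are exactly $L$ times the lengths of the walks from $x$ to $y$.

A network $g$ \emph{simulates} $f$ with stretch $L$ if $\Gamma(f)$ has such an embedding in $\Gamma(g)$ for which $\iota(x)$ is a fixed point of $g$ if and only if $x$ is a fixed point of $f$.
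\end{defn}
For $L=2$ this is the notion of~\cite{MRRS}.
\begin{rem}\label{rem:embed}
Embeddings compose, and their stretches multiply. To check that $\iota$ is an embedding, follow walks from $\iota(x)$ until they first return to the image of $\iota$. It suffices that every such return takes exactly $L$ steps and that the possible endpoints are the $\iota(y)$ with $x\to y$. Note also that a vertex with an outgoing arc is never sent to a fixed point.
\end{rem}
\begin{defn}
We denote by $E(n)$ the least $e$ such that every network with $n$ components is simulated, with some stretch, by a monotone network with $n+e$ components.
\end{defn}

\paragraph{Machines}
Most of our networks are first described in the following language.
\begin{defn}
A family of non-empty convex sets, called \emph{cells}, is \emph{separated} if any two cells containing comparable points are equal. A \emph{raising step} is a set $S$ of pairs $(P,i)$, with $z_i=0$ for all $z\in P$, such that the sets $P$ form a separated family and so do the sets $P+e_i$. Its arcs are the $z\to z+e_i$ with $(P,i)\in S$ and $z\in P$. \emph{Lowering steps} are defined symmetrically.
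\end{defn}
\begin{ex}\label{ex:antichain}
A set of upward arcs, or of downward arcs, forms a step if its tails form an antichain and its heads form an antichain. The cells are then single points.
\end{ex}
\begin{defn}
A \emph{machine} on $N$ bits consists of a finite set of \emph{modes} and a set of \emph{instructions} $(\mu,\nu,S)$, where $\mu,\nu$ are modes and $S$ is a step in $\{0,1\}^N$. Its \emph{graph} has an arc $(\mu;z)\to(\nu;z')$ for each such instruction and each arc $z\to z'$ of $S$. A mode is \emph{halting} if no instruction starts from it.
\end{defn}

\paragraph{Known results}
Savage and Winkler~\cite{SW} constructed a Hamilton path of the hypercube in which, for every $i$, the edges between weights $i-1$ and $i$ precede those between weights $i$ and $i+1$. Reading it backwards gives the following.
\begin{prop}\label{prop:SW}
For every $p\ge1$ there is a Hamilton path $r_0,r_1,\dots$ of $\{0,1\}^p$ such that $\|r_{v'}\|\le\|r_v\|+1$ whenever $v<v'$.
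\end{prop}
The next three statements are due respectively to M\"utze~\cite{Mutze}, to Hansel~\cite{Hansel} and to Erd\H{o}s and Lov\'asz (see~\cite{MR} for this form of their local lemma).
\begin{prop}\label{prop:middle}
For $k\ge1$ the points of weight $k$ or $k+1$ in $\{0,1\}^{2k+1}$ induce a graph with a Hamilton cycle.
\end{prop}
\begin{prop}\label{prop:Hansel}
There are at most $3^{\binom m{\lfloor m/2\rfloor}}$ monotone functions $\{0,1\}^m\to\{0,1\}$.
\end{prop}
\begin{prop}\label{prop:LLL}
Consider finitely many events, each determined by some members of a family of independent random variables. Assume that, for each event, the probabilities of the events sharing a variable with it, itself included, sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{prop}

\section{The Main Results}
Our first theorem determines the cost of a monotone simulation up to an additive term of order $\log\log n$. The second keeps the stretch bounded.
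\begin{thm}\label{th:main}
For all large $n$
\[\tfrac12\log_2n-4\le E(n)\le\tfrac12\log_2n+O(\log\log n)\,.\]
\end{thm}
\begin{thm}\label{th:bounded}
Every network with $n$ components is simulated with stretch $90$ by a monotone network with at most $n+\log_2n+34$ components.
\end{thm}
The other two concern the diameter. We have not tried to optimise the constants.
\begin{thm}\label{th:diameter}
For every $n\ge43$ some monotone network with $n$ components has a configuration and a fixed point reachable from it at distance at least $2^{n-34}$. In particular, the maximal diameter of a monotone network is $\Theta(2^n)$.
\end{thm}
\begin{thm}\label{th:cycles}
For all large $n$ there is a monotone network with $n$ components and diameter at least $2^n/n^4$, in whose interaction graph all cycles have length at most $3$ and pass through one common vertex.
\end{thm}

The first three theorems rely on the fact that machines can be turned into monotone networks at little cost.
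\begin{lem}\label{lem:machine}
Let $b\ge1$ and consider a machine on $N$ bits with at most $2^b$ modes and at most $2^b$ instructions. Its graph embeds with stretch $8b+5$ in the asynchronous graph of a monotone network with $N+6b+3$ components. Moreover, the vertices whose mode is halting are sent to fixed points.
\end{lem}
The idea is as follows. Monotonicity allows us to make an upward move conditional on the data lying in $\up A$, and a downward move conditional on their lying in $\dn A$. Hence a letter change, which goes up and then down, can test membership in a convex set $A$. To execute a step we test the data, let them move and test them again. We cannot prevent the data from moving too far, but the second test then fails forever.

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
Configurations are pairs $(z,c)$ formed by \emph{data} $z\in\{0,1\}^N$ and a \emph{control} $c\in\{0,1\}^{3q}$, where $q=2b+1$. Let $U$ be the set of configurations with $\|c\|\in\{q,q+1\}$. Name the modes and the instructions by binary strings of length $b$. Set $c_\mu=(\mu,\square^b,0)$, a word of length $q$, and $\iota(\mu;z)=(z,c_\mu)$.

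The \emph{route} of the instruction $(\mu,\nu,S)$ named $k$ is
\begin{multline*}
(\mu,\square^b,0)\leadsto(\mu,k,0)\leadsto(\square^b,k,0)\leadsto(\square^b,k,1)\\
\leadsto(\nu,k,1)\leadsto(\nu,\square^b,1)\leadsto(\nu,\square^b,0)\,,
\end{multline*}
where each arrow changes the relevant letters one by one from left to right. It consists of $4b+2$ letter changes. While the last letter is $0$, routes only fill the second field or erase the first. While it is $1$, they do the opposite. It becomes $1$ only when the first field is blank, and $0$ only when that field is full. Hence no edge is used in both directions. A full second field determines the route, and the continuation is unique once its erasure has begun. Therefore any walk along routes from a word $c_\mu$ to the next word of this form is itself a route.

We now define a set $D$ of arcs inside $U$. For the instruction above, let $A$ and $B$ be the sets of tails and heads of the arcs of $S$. They are convex, being unions of separated families. The control may follow the route whatever the data, with two exceptions.
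\begin{itemize}
\item In the letter change entering $(\square^b,k,0)$, the upward arc requires $z\in\up A$ and the downward arc requires $z\in\dn A$.
\item In the letter change leaving $(\square^b,k,1)$, the upward arc requires $z\in\up B$ and the downward arc requires $z\in\dn B$.
\end{itemize}
The data may move at just one point of the route, which lies between these two tests.
\begin{itemize}
\item If $S$ is raising, this point is $(\square^b,k,0)\vee(\square^b,k,1)$. There we allow $z\to z+e_i$ whenever $z_i=0$ and $z\in\up P$ for some $(P,i)\in S$.
\item If $S$ is lowering, it is $(\square^b,k,0)$. There we allow $z\to z-e_i$ whenever $z_i=1$ and $z\in\dn P$ for some $(P,i)\in S$.
\end{itemize}
Note that $D$ has no $2$-cycle. Let $D^*\supseteq D$ consist of all arcs forced by arcs of $D$, and let $g$ be the network with $\Gamma(g)=D^*$.

\paragraph{Claim 1} Every arc of $D^*$ with head in $U$ belongs to $D$, and $g$ is monotone.
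\begin{proof}[Proof of Claim 1]
At the head of an upward arc of $D$ the control has weight $q+1$. If this arc forces an arc with head in $U$, the two heads therefore have the same control, and the arcs differ only in that the second has larger data. The conditions imposed on upward arcs persist when the data increase, so the second arc is in $D$. Downward arcs are symmetric, since at their heads the control has weight $q$.

If $D^*$ had a $2$-cycle, some upward arc of $D$ would force the reverse of a downward arc of $D$. This reverse has its head in $U$, so it would lie in $D$, which is impossible.

Finally, suppose that $x\le y$, $g_i(x)=1$ and $g_i(y)=0$. If $x_i=y_i=0$, the arc $x\to x+e_i$ forces $y\to y+e_i$, contradicting $g_i(y)=0$. The case $x_i=y_i=1$ is symmetric. If $x_i<y_i$, the arc $x\to x+e_i$ forces $y-e_i\to y$, which forms a $2$-cycle with $y\to y-e_i$.
\end{proof}

\paragraph{Claim 2} A sequence of data moves allowed on the route of $(\mu,\nu,S)$ leads from $A$ to $B$ if and only if it consists of a single arc of $S$.
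\begin{proof}[Proof of Claim 2]
By symmetry assume that $S$ is raising. Its arcs are clearly allowed. Conversely, let the sequence start at a point $z$ of the cell $P\subseteq A$.
\begin{itemize}
\item There is at least one move. Otherwise $z\in P'+e_i$ for some $(P',i)\in S$. Then $z-e_i\in P'$, so $P'=P$, which contradicts $z_i=1$.
\item The first move is an arc of $S$. Indeed, $z\in\up P'$ implies $P'=P$. Thus it leads to a point $z'\in P+e_i$ with $(P,i)\in S$.
\item There is no second move. Suppose that it raises coordinate $j$, so that $z'_j=0$ and $z'\ge u$ for some $u\in P'$ with $(P',j)\in S$. The final point lies above both $z'$ and $u+e_j$. Its cell in $B$ is then equal to both $P+e_i$ and $P'+e_j$. This gives $z'_j=1$, a contradiction.\qedhere
\end{itemize}
\end{proof}

By Claim 1, a walk that ends in $U$ uses only arcs of $D$. Between two consecutive visits to the image of $\iota$, its control therefore follows one route. Since $A$ and $B$ are convex, the two tests are passed exactly when the data lie in $A$ and in $B$ respectively. By Claim 2 and Remark~\ref{rem:embed}, $\iota$ is an embedding with stretch $2(4b+2)+1$.

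It remains to show that $(z,c_\mu)$ is fixed when $\mu$ is halting. No arc of $D$ has a tail with control $c_\mu$. An upward arc leaving $(z,c_\mu)$ could only be forced by such an arc, so there is none. A downward one could only be forced by an arc of $D$ whose tail has a control $c>c_\mu$ of weight $q+1$. By Remark~\ref{rem:words}, $c$ is the midpoint of the letter change entering $c_\mu$. The downward arcs of $D$ with this control lower a coordinate that is already $0$ in $c_\mu$, so they force no arc leaving $(z,c_\mu)$.
\end{proof}

To apply the lemma to an arbitrary network, we record the weight of the configuration in a register. This makes different layers incomparable. From now on we set $\epsilon(x)=1$ if $x$ is a fixed point of the network $f$ being simulated, and $\epsilon(x)=0$ otherwise.

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
Apply Proposition~\ref{prop:SW} with $p=\lceil\log_2(n+1)\rceil$. We use modes $0$ and $1$ and send $x$ to $(\epsilon(x);x,r_{\|x\|})$. For each arc $x\to y$ of $\Gamma(f)$ take the two arcs
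\[(0;x,r_{\|x\|})\to(0;y,r_{\|x\|})\to(\epsilon(y);y,r_{\|y\|})\,.\]
The middle vertex is outside the image and has only one outgoing arc. Hence this is an embedding with stretch $2$, and mode $1$ is halting.

Observe that points $(u,r_v)$ with a given value of $\|u\|-v$ and a given parity of $v$ form an antichain. Indeed, $(u,r_v)<(u',r_{v'})$ would imply $v<v'$ and so $r_v<r_{v'}$. The weights of $r_v$ and $r_{v'}$ have the same parity, so they would differ by at least $2$, contrary to Proposition~\ref{prop:SW}.

Sort the first arcs according to the parity of $\|x\|$ and the sign of $\|y\|-\|x\|$. Sort the second arcs according to these two parameters, to $\epsilon(y)$ and to whether they are upward. By Example~\ref{ex:antichain}, each of the $20$ classes is an instruction. Lemma~\ref{lem:machine} with $b=5$ gives a simulation with $n+p+33$ components and stretch $2\cdot45$.
\end{proof}

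In order to halve the register, we fold the hypercube into $O(\sqrt{n\log n})$ layers around its middle. Set
\[h=\left\lceil2\sqrt{n\ln n}\right\rceil,\qquad k=\lceil n/2\rceil,\qquad a=k+2h+2,\qquad K=\lceil\ln n\rceil\,,\]
and call $C=\{x:\|x\|\ge a\}$ the \emph{upper cap}. A path is \emph{descending} if all its arcs are downward.
\begin{lem}\label{lem:fold}
For large $n$ one can choose
\begin{enumerate}
\item for each $x\in C$, a point $\tau(x)$ of weight $a-h$,
\item for each $x$ of weight $a$, a descending path from $x$ to $\tau(x)$, called the \emph{trunk} of $x$,
\item for each ordered pair of adjacent $x,y\in C$, a descending path $\beta(x,y)$, called a \emph{branch} of $x$, from $\tau(x)$ to a point $m(x,y)=m(y,x)$ of weight $k$,
\end{enumerate}
so that every point lies in the territory of at most $K+1$ elements of $C$. Here the \emph{territory} of $x$ is the union of its branches and of its trunk, if it has one.
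\end{lem}
\begin{proof}
We first push the cap onto its lowest layer. The map used is a variant of the bracketing of Greene and Kleitman~\cite{GK}, whose Lipschitz behaviour was exploited by Benjamini, Cohen and Shinkar~\cite{BCS}.
\begin{lem}\label{lem:clip}
There is a map $\kappa$ from $C$ to the points of weight $a$ that fixes these points, is at most $n^2$-to-one, and satisfies $\|\kappa(x)\cap\kappa(y)\|\ge a-2$ for adjacent $x,y\in C$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{lem:clip}]
Set $W_t(x)=\sum_{i\le t}(2x_i-1)$ for $0\le t\le n$. Call $i\ge1$ a \emph{record} of $x$ if $W_i(x)>W_t(x)$ for all $t<i$. Records belong to $x$, and their number is $\max_tW_t(x)$. If $\|x\|=a+d$, this is at least $W_n(x)\ge d$. Let $\kappa(x)$ be obtained from $x$ by deleting its first $d$ records $i_1<\dots<i_d$.

Let $y=x+e_i$. Then $W_t(y)-W_t(x)$ equals $0$ for $t<i$ and $2$ for $t\ge i$. Thus every record of $x$ is a record of $y$, and $y$ has at most two more. The first $d+1$ records of $y$ therefore include $i_1,\dots,i_{d-1}$. It follows that $\kappa(y)\setminus\kappa(x)$ can only contain $i$ and $i_d$, which proves the last property.

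To count preimages, write $W'_t=W_t(\kappa(x))$ and let $2\le j\le d$. On the interval $[i_{j-1},i_j-1]$ the function $W(x)$ attains its maximum at both ends, and so does $W'$. Moreover, $W'_{i_{j-1}-1}=W'_{i_{j-1}}+1$. Hence $i_{j-1}-1$ is the last $t<i_j$ with $W'_t>W'_{i_j-1}$. Consequently $\kappa(x)$, $d$ and $i_d$ determine $x$, and there are at most $1+(n-a)n\le n^2$ preimages.
\end{proof}

We now choose the paths at random and control their congestion by the local lemma, as is done for routing problems in~\cite{LLRS}. Take independent uniform orderings $\pi_x$ and $\pi_{\{x,y\}}$ of $\{1,\dots,n\}$, one for each vertex and each edge of $C$. Obtain $\tau(x)$ by deleting from $\kappa(x)$, one at a time, its first $h$ elements in the order $\pi_x$. When $\|x\|=a$, this also defines the trunk. For adjacent $x,y$ we have $\|\tau(x)\cap\tau(y)\|\ge a-2-2h=k$. Let $m(x,y)$ consist of the first $k$ elements of this intersection in the order $\pi_{\{x,y\}}$. The branch $\beta(x,y)$ deletes the remaining elements of $\tau(x)$ in that same order.

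Fix a point $z$ with $k\le\|z\|\le a$ and set $j=a-\|z\|$. There are $\binom{n-\|z\|}j$ points of weight $a$ above $z$. Hence the expected number of trunks through $z$ is at most
\begin{equation}\label{eq:trunks}
\binom{n-\|z\|}j\Big/\binom aj=\binom na\Big/\binom n{\|z\|}\le1\,.
\end{equation}

Next, $z$ can lie on $\beta(x,y)$ only if $z\le\kappa(x)$ and $\|z\|\le a-h$. The law of this branch is invariant under permutations of $J=\kappa(x)\cap\kappa(y)$, and the branch has at most one point of each weight. Therefore
\[\mathbb P(z\in\beta(x,y))\le\binom{|J|}{|J\setminus z|}^{-1}\le n^2\binom aj^{-1},\]
since $J$ misses at most two elements of $\kappa(x)$ and each of them changes the binomial coefficient by a factor of at most $n$. Each value of $\kappa(x)$ arises from at most $n^3$ pairs $(x,y)$. Thus the expected number of branches through $z$ is at most
\begin{equation}\label{eq:branches}
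n^5\binom na\Big/\binom n{a-h}\le n^5\left(\frac{n/2-h}{n/2+h}\right)^h\le n^5e^{-4h^2/n}\le n^{-11}\,.
\end{equation}

We exclude two kinds of events.
\begin{itemize}
\item The trunks of $K$ given vertices all pass through a given point. Trunks are independent and have $h+1$ points. By~\eqref{eq:trunks}, the events of this kind involving a given trunk have total probability at most $(h+1)/(K-1)!\le n^{-9}$.
\item Two given branches $\beta(x,y)$ and $\beta(x',y')$ meet, where $x\ne x'$ and $\|x\|\equiv\|x'\|\pmod2$. Fix $(x,y)$ and note that $x'\ne y$ and $y'\ne x$ by parity. If $y'\ne y$, the branches are independent, so by~\eqref{eq:branches} these events have total probability at most $(h+3)n^{-11}$. If $y'=y$, a meeting implies $m(x,y)\le\tau(x')$. Since $\pi_{x'}$ is independent of $m(x,y)$, this has probability at most $((a-k)/a)^h\le2^{-h}$, and there are at most $n$ choices of $x'$. The total for $(x,y)$ is at most $2n^{-10}$.
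\end{itemize}
Each ordering affects at most one trunk and $2n$ branches, and each event involves at most $K$ orderings. As $5Kn^{-9}\le1/4$, Proposition~\ref{prop:LLL} gives a choice avoiding all these events. Every point then lies on at most $K-1$ trunks, and on branches of at most one vertex of each parity.
\end{proof}

We can now establish the upper bound in Theorem~\ref{th:main}.
\begin{lem}\label{lem:upper}
Every network $f$ with $n$ components is simulated by a monotone network with $n+\frac12\log_2n+O(\log\log n)$ components.
\end{lem}
Here the register is a clock, which makes one full turn for each arc of $\Gamma(f)$. A configuration near the middle waits until the clock shows its weight, and only then moves. The other arcs are realised along trunks and branches, on which the clock again determines the weight.
\begin{proof}
Let $n$ be large. By complementation, Lemma~\ref{lem:fold} also applies to the \emph{lower cap} $\{x:\|x\|\le n-a\}$. For each point $z$, give distinct numbers $\chi(x,z)\in\{1,\dots,2K+2\}$ to the vertices $x$ of the two caps whose territory contains $z$. Call $x$ \emph{central} if $n-a\le\|x\|\le a$. If the ends of an edge are not both central, they lie in the same cap. Let $T=2^p$ be the least power of two with $T\ge4h+8$.

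We first define a digraph on triples $(\mu,z,t)$ consisting of a mode, a point $z\in\{0,1\}^n$ and a time $t\in\mathbb Z/T\mathbb Z$. Its arcs are called \emph{ticks}. The modes are
\[\mathsf B,\quad\mathsf A_\epsilon,\quad\mathsf R_{j,\epsilon},\quad\mathsf O_j,\quad\mathsf I_j\qquad(\epsilon\in\{0,1\},\ 0\le j\le2K+2)\,.\]
We represent $x$ by
\[\eta(x)=\begin{cases}(\mathsf R_{0,\epsilon(x)},x,0)&\text{if $x$ is central,}\\(\mathsf R_{\chi(x,\tau(x)),\epsilon(x)},\tau(x),0)&\text{otherwise.}\end{cases}\]
This map is injective. There are three kinds of ticks.
\begin{itemize}
\item The \emph{waiting} ticks $(\mu,z,t)\to(\nu,z,t+1)$ are present for every $z$. They lead from $\mathsf R_{0,0}$ to $\mathsf B$ at time $0$, from $\mathsf B$ to $\mathsf B$ and from $\mathsf A_\epsilon$ to $\mathsf A_\epsilon$ at times $1,\dots,T-2$, and from $\mathsf A_\epsilon$ to $\mathsf R_{0,\epsilon}$ at time $T-1$.
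\item Each arc $x\to y$ of $\Gamma(f)$ with both ends central gives the \emph{inner} tick
\[(\mathsf B,x,t)\to(\mathsf A_{\epsilon(y)},y,t+1),\qquad t=\|x\|-(n-a)+1\,.\]
Note that $1\le t\le4h+6\le T-2$.
\item For each other arc $x\to y$ of $\Gamma(f)$, define points $z_0,\dots,z_T$ as follows. During the first $h$ units of time follow the trunk of $x$ if $x$ is central, and stay at $\tau(x)$ otherwise. During the next $2h+4$ follow $\beta(x,y)$ and then $\beta(y,x)$ backwards. Then follow the trunk of $y$ backwards if $y$ is central, and stay in place for the remaining time. The \emph{outer} ticks join consecutive terms of the sequence
\[\eta(x),\quad(\mathsf O_{\chi(x,z_t)},z_t,t)_{1\le t\le2h+2},\quad(\mathsf I_{\chi(y,z_t)},z_t,t)_{2h+2<t<T},\quad\eta(y)\,.\]
\end{itemize}

\paragraph{Claim 3} The map $\eta$ is an embedding of $\Gamma(f)$ with stretch $T$.
\begin{proof}[Proof of Claim 3]
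Every arc $x\to y$ yields a walk of length $T$ from $\eta(x)$ to $\eta(y)$. Conversely, follow a walk from $\eta(x)$ until it returns to the image. If it starts with a waiting tick, it must leave mode $\mathsf B$ by the inner tick of an arc $x\to y$, after which it can only wait until it reaches $\eta(y)$.

Otherwise it uses only outer ticks. By the choice of $\chi$, a triple with mode $\mathsf O_j$ determines the tail of every arc of $\Gamma(f)$ in whose sequence it appears. Likewise, a triple with mode $\mathsf I_j$ determines the head. Hence the tick from time $2h+2$ to time $2h+3$ belongs to an arc $x\to y$, and the walk ends at $\eta(y)$. In both cases it has length $T$.
\end{proof}

We next turn this digraph into a machine on $n+1+p$ bits. Let $(r_t)_{t\in\mathbb Z/T\mathbb Z}$ be a Hamilton cycle of $\{0,1\}^p$, and add a copy $\nu^*$ of each mode $\nu$. For $d\in\{0,1\}$, a tick $(\mu,z,t)\to(\nu,z',t+1)$ gives the arc
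\begin{equation}\label{eq:first}
(\mu;z,d,r_t)\to(\nu^*;z',d',r_t)\,,
\end{equation}
where $d'=1-d$ if $z'=z$ and $d'=d$ otherwise. Thus exactly one bit changes. We also take, for all $\nu$, $z$, $d$ and $t$, the arc
\begin{equation}\label{eq:second}
(\nu^*;z,d,r_t)\to(\nu;z,d,r_{t+1})\,.
\end{equation}
If $\eta(x)=(\mu,z,0)$, send $x$ to $(\mu;z,d,r_0)$, where $d$ makes $\|z\|+d$ even. Every tick changes this parity and $T$ is even, so Claim 3 gives an embedding of $\Gamma(f)$ with stretch $2T$. The modes $\mathsf R_{j,1}$ are halting.

Sort the ticks by their kind and their two modes. Sort inner ticks further by the sign of $\|y\|-\|x\|$, and outer ticks by the cap and by which of $x,y$ are central. This gives $O(K^2)$ groups. In each group of inner or outer ticks, the time $t$ determines $\|z\|$ and $\|z'\|$.

Now sort the arcs~\eqref{eq:first} by the group, by $\|r_t\|$, $d$ and $d'$, and by whether they are upward. Within a class, comparable tails have the same $r_t$ and hence the same $t$, and likewise for heads. So an inner or outer class is a step by Example~\ref{ex:antichain}. A waiting class is a step with cells $\{0,1\}^n\times\{d\}\times\{r_t\}$. Similarly, the arcs~\eqref{eq:second} with given $\nu$, $\|r_t\|$ and $\|r_{t+1}\|$ form a step with cells $\{0,1\}^{n+1}\times\{r_t\}$.

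There are $O(K^2p)$ instructions in all, so Lemma~\ref{lem:machine} applies with $b=O(\log\log n)$. Since $p=\frac12\log_2n+O(\log\log n)$, the proof is complete.
\end{proof}
\begin{rem}
The stretch obtained is $2T(8b+5)=O(\sqrt{n\log n}\,\log\log n)$.
\end{rem}

The lower bound is a counting argument, and it holds even without negative loops.
\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound is Lemma~\ref{lem:upper}. In particular, $m=n+E(n)$ is at most $2n$ for large $n$. Consider the $2^{n2^{n-1}}$ networks $f$ for which $\Gamma(f)$ has exactly one arc on each edge of the hypercube. For each of them choose a simulating monotone network $g$ with $m$ components, and let $X$ be the image of the embedding.

The pair $(g,X)$ determines the stretch $L$, which is the least distance between distinct points of $X$. It therefore determines $\Gamma(f)$ up to isomorphism, as the digraph on $X$ formed by the walks of length $L$. An isomorphism between two of our digraphs is one of the $2^nn!$ automorphisms of the hypercube. By Proposition~\ref{prop:Hansel},
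\[2^{n2^{n-1}}\le2^nn!\cdot2^{2^m}\cdot3^{m\binom m{\lfloor m/2\rfloor}}\,.\]
Since $\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$, taking logarithms gives $(1-o(1))n2^{n-1}\le3\sqrt{2n}\,2^m$. Hence $2^{m-n}\ge\sqrt n/16$ for large $n$.
\end{proof}

The loss of a factor $\sqrt n$ is thus unavoidable for general networks. For Theorem~\ref{th:diameter} we avoid it by exhibiting a counter with a bounded number of instructions.
\begin{proof}[Proof of Theorem~\ref{th:diameter}]
Let $N=n-39$. For $4\le j<N$ define a binary string $w_j$ of length $j$ by
\[w_{2i+4}=01\,(01)^i\,10,\qquad w_{2i+5}=10\,(01)^i\,10\,0\,.\]
Let $P_j$ be the set of points of $\{0,1\}^N$ beginning with $w_j$. For any two of these strings there is a pair of positions at which one reads $01$ and the other $10$. Hence the $P_j$ are disjoint and separated, and their union $P$ is convex.

Let $\gamma$ advance the first four coordinates along a Hamilton cycle of $\{0,1\}^4$. Let $\theta$ flip coordinate $j+1$ on $P_j$ and fix the points outside $P$. We claim that $\phi=\theta\circ\gamma$ is a single cycle of length $2^N$. For each $j\ge4$ it induces a map on the first $j$ coordinates, and for $j=4$ this is a cycle of length $16$. Suppose that it is a cycle of length $2^j$ for some $j<N$. During one period the first $j$ coordinates of $\gamma(z)$ equal $w_j$ exactly once, so coordinate $j+1$ is flipped exactly once. The map on the first $j+1$ coordinates is therefore a cycle of length $2^{j+1}$, as required.

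Our machine has modes $\mathsf G$, $\mathsf T$ and $\mathsf H$.
\begin{itemize}
\item From $(\mathsf G;z)$ it moves to $(\mathsf T;\gamma(z))$ if $\gamma(z)\in P$, and to $(\mathsf G;\gamma(z))$ otherwise. To write this with instructions, fix the first four coordinates and call the resulting subcube $Q$. The set $Y=\{z\in Q:\gamma(z)\in P\}$ is convex, and so are $Q\setminus\up Y$ and $(Q\cap\up Y)\setminus Y$. These three sets partition $Q$, and each non-empty one gives a step with a single cell. This takes at most $48$ instructions.
\item From $(\mathsf T;z)$ with $z\in P$ it moves to $(\mathsf G;\theta(z))$. This takes one raising step, with cells $\{z\in P_j:z_{j+1}=0\}$, and the reverse lowering step.
\item One more instruction leads from the single vertex $(\mathsf G;\phi^{-1}(0))$ to the halting mode $\mathsf H$, flipping the first coordinate.
\end{itemize}
From $(\mathsf G;0)$ mode $\mathsf H$ can be reached, but only after visiting all $2^N$ vertices with mode $\mathsf G$. Lemma~\ref{lem:machine} with $b=6$ gives a monotone network with $N+39=n$ components and a reachable fixed point at distance at least $53\cdot2^N\ge2^{n-34}$. No finite distance exceeds $2^n-1$, which gives the last assertion.
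\end{proof}

For Theorem~\ref{th:cycles} the data bits may consult neither each other nor themselves, so the geometry has to keep them on course. We use a snake confined to two layers.
\begin{lem}\label{lem:snake}
For large $N$, two consecutive layers of $\{0,1\}^N$ contain a path $s_1<s'_1>s_2<\dots<s'_{M-1}>s_M$ with $M=\Omega(2^N/N^{7/2})$, such that $s_i\le s'_j$ only if $i\in\{j,j+1\}$.
\end{lem}
\begin{proof}
Let $b=\lceil\log_2(4N)\rceil$ and let $k$ now be the largest integer with $2k+1+3b\le N$. We set any spare coordinate to $0$. Proposition~\ref{prop:middle} gives a path $x_1<y_1>x_2<\dots>x_R$ in $\{0,1\}^{2k+1}$ with $R=\binom{2k+1}k=\Omega(2^N/N^{7/2})$.

Say that distinct indices $j,j'<R$ \emph{conflict} if $x_j$ or $x_{j+1}$ lies below $y_{j'}$, or the same holds with $j$ and $j'$ exchanged. Each index has at most $4(k+1)<2^b$ conflicts. We may thus choose words $\ell_j$ of length $b$ without blanks, so that conflicting indices receive different words. In particular, $\ell_{j-1}\ne\ell_j$.

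Take the paths $(x_j,\ell_j)<(y_j,\ell_j)>(x_{j+1},\ell_j)$. Link $(x_j,\ell_{j-1})$ to $(x_j,\ell_j)$ by letter changes, first erasing $\ell_{j-1}$ and then writing $\ell_j$, both from left to right. The words met in one link are distinct. We obtain a path in two consecutive layers with at least $R$ points in the lower one.

It remains to exclude chords. By Remark~\ref{rem:words}, the midpoint of a letter change lies above no point of the path other than its two neighbours. Suppose that a lower point $(x_i,c)$ of the path lies below $(y_j,\ell_j)$. Then $c=\ell_j$ has no blanks, so it is $\ell_{i-1}$ or $\ell_i$. Since $x_i\le y_j$, the choice of the words gives $j\in\{i-1,i\}$. Hence $(x_i,c)$ is a neighbour of $(y_j,\ell_j)$ on the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cycles}]
Apply Lemma~\ref{lem:snake} with $N=n-3$, and let $A$ and $B$ be the sets of points $s_i$ and $s'_j$ respectively. Define a network on $(z,u,v,w)\in\{0,1\}^N\times\{0,1\}^3$ by
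\begin{gather*}
g_{z_1}=\dots=g_{z_N}=u,\qquad g_v=u,\qquad g_w=v,\\
g_u=(u\wedge w)\vee\left(w\wedge\mathbf 1_{z\in\up A}\right)\vee\left(u\wedge\mathbf 1_{z\notin\dn B}\right).
\end{gather*}
It is monotone. The only possible cycles in its interaction graph are the loop at $u$, the cycles $u\to z_i\to u$ and the cycle $u\to v\to w\to u$. Observe that $u$ can rise exactly when $w=1$ and $z\in\up A$, and can fall exactly when $w=0$ and $z\in\dn B$. Moreover, $z$ can only increase while $u=1$ and only decrease while $u=0$.

One can go from $(s_i,001)$ to $(s_{i+1},001)$. Indeed, let $uvw$ run through
\[001,\ 101,\ 100,\ 110,\ 010,\ 011,\ 001\,,\]
raising $z$ to $s'_i$ just after $u$ rises and lowering it to $s_{i+1}$ just after $u$ falls. Thus $(s_M,001)$ is reachable from $(s_1,001)$.

Conversely, consider any walk between these two configurations, and let $u$ rise $r$ times along it. At the $l$-th rise $z$ lies above some $s_{i_l}$. We have $r\ge1$ and $i_1=1$, because $z$ only decreases before the first rise. Set $i_{r+1}=M$. At the $l$-th fall $z$ lies below some $s'_j$. It also lies above both $s_{i_l}$ and $s_{i_{l+1}}$, since it has only increased since the last rise and only decreases until the next rise or the end of the walk. By Lemma~\ref{lem:snake}, $i_{l+1}\le i_l+1$. Hence $r\ge M-1\ge2^n/n^4$ for large $n$.
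\end{proof}

\section{Conclusion and open problems}
Our results separate two effects of monotonicity. There are few monotone networks, so imitating an arbitrary network requires enlarging the state space by a factor of about $\sqrt n$. On the other hand, monotonicity costs only a constant factor in the diameter. As in~\cite{MRRS}, a simulating network may have stray trajectories, which never return to the image of the embedding.

The error term in Theorem~\ref{th:main} comes from the width of the central band and from the number of instructions. We expect that it can be removed.
\begin{conj}
We have $E(n)=\frac12\log_2n+O(1)$.
\end{conj}
For bounded stretch, Theorems~\ref{th:main} and~\ref{th:bounded} leave a factor of two between the bounds on the number of additional components. We also do not know what happens if one insists on stretch exactly $2$.
\begin{question}
Do $(\frac12+o(1))\log_2n$ additional components suffice with stretch bounded by an absolute constant?
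\end{question}
Finally, Theorem~\ref{th:cycles} leaves open the case with no cycles at all, where the examples of~\cite{Domshlak} show that monotonicity would have to play a role.
\begin{question}
Is the diameter of a monotone network with acyclic interaction graph bounded by a polynomial in the number of components?
\end{question}

\end{document}
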